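\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}
\title{Fitting Smooth Functions to Data with Outliers and Noise\\ in $O(N\log N)$ Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a function on a set of $N$ points in $\R^n$. In $O(N\log N)$ operations we rank the points so that, for every $z$, discarding the first $O(z)$ of them lowers the $C^m$ trace norm as far, up to a constant factor, as discarding the best $z$. This holds for all $m,n$, and also for nonnegative $C^2(\R^n)$ interpolation. With the same amount of work we fit a $C^m$ function to noisy data, up to constant factors, under least squares or any other monotone loss. Both algorithms rest on a sharp finiteness principle in which inserting or deleting a point changes only $O(1)$ test sets. We also show that for $m\ge3$ and $n\ge2$, nonnegative $C^m(\R^n)$ interpolation admits neither bounded-depth extension operators nor a sharp finiteness principle with test sets independent of $f$.
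\end{abstract}

\section{Introduction}

Fix integers $m,n\ge1$, and give $C^m(\R^n)$ the norm
\[
\|F\|:=\sup_{x\in\R^n}\max_{|\alpha|\le m}|\partial^\alpha F(x)|.
\]
The letters $c,C$ stand for positive constants determined by $m$ and $n$. Let $E\subset\R^n$ have $N\ge2$ points, and let $f:E\to\R$. Given tolerances $\tau:E\to[0,\infty)$ and $S\subset E$, we say that $F$ \emph{fits $S$ at level $M$} if $\|F\|\le M$ and $|F-f|\le M\tau$ on $S$. Put
\begin{align*}
\|f\|_{C^m(S,\tau)}&:=\inf\{M:\text{some $F$ fits $S$ at level $M$}\},\\
\|f\|_{C^m_+(S)}&:=\inf\{\|F\|:F\ge0\text{ on }\R^n,\ F=f\text{ on }S\}\qquad(f\ge0).
\end{align*}
We treat two settings together. In the \emph{unconstrained setting}, $m$, $n$ and $\tau$ are arbitrary, and $\|f\|_S$ means $\|f\|_{C^m(S,\tau)}$. In the \emph{nonnegative setting}, $n$ is arbitrary, $m=2$, $\tau=0$, and $\|f\|_S$ means $\|f\|_{C^2_+(S)}$.

Fefferman and Klartag \cite{FK1,FK2} compute a nearly optimal interpolant in $CN\log N$ operations. Jiang and Luli \cite{JL} do the same for nonnegative $C^2(\R^2)$ functions. See \cite{FJL} for range restrictions in $C^2(\R^n)$ and \cite{FG} for convex targets. These algorithms must be told how far to trust each measurement, and one corrupted value can make the trace norm arbitrarily large. We want the algorithm to locate the errors itself.

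\begin{problem}\label{p1}
Given $E$, $f$ and $z$, decide which $z$ points to discard in order to make the trace norm of the remaining data as small as possible.
\end{problem}

\begin{problem}\label{p2}
Given $E$, $f$ and $M$, compute $F$ with $\|F\|\le M$ for which a total loss, such as $\sum_{x\in E}|F(x)-f(x)|^2$, is as small as possible.
\end{problem}

Problem \ref{p1} is Fefferman's outlier problem \cite{F09}. As in that paper, we allow constant factors, both in the norm and in the number of discarded points. Two quantities have the same \emph{order of magnitude}, written $X\approx Y$, if $cX\le Y\le CX$. To \emph{compute} $F$ is to prepare for queries $x\in\R^n$, each answered by the numbers $\partial^\alpha F(x)$, $|\alpha|\le m$.

Our computer handles exact real numbers. Besides arithmetic and comparisons, we charge one operation for $\lfloor t\rfloor$, $\log_2t$ and $2^t$, and for finding the smallest dyadic interval containing two given numbers. These conventions are customary for quadtrees \cite{HP}.

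Both settings have a Finiteness Principle: there is $k=k(m,n)$ such that, for all finite $E$ and all data,
\begin{equation}\label{fp}
\|f\|_E\le C\max\{\|f\|_S:S\subset E,\ \#S\le k\}.
\end{equation}
This is due to Fefferman \cite{F05} in the unconstrained setting, and to Fefferman, Israel and Luli \cite[Theorem 1]{FIL} in the nonnegative setting. We fix such a $k$. The following refinement is known.

\begin{theorem}[Sharp Finiteness Principle \cite{F09,JL}]\label{old}
In the unconstrained setting, and in the nonnegative setting with $n=2$, one can compute from $(E,\tau)$, in $CN\log N$ operations, at most $CN$ test sets $S_\ell\subset E$ with $\#S_\ell\le C$, such that $\|f\|_E\le C\max_\ell\|f\|_{S_\ell}$ for every $f$.
\end{theorem}

Fefferman applied this theorem to Problem \ref{p1}. One discards a test set of nearly largest norm and repeats. If the list is recomputed at each step, ranking all the points costs on the order of $N^2\log N$ operations. We know of no earlier algorithm that achieves constant factors for Problem \ref{p1} or \ref{p2} in nearly linear time for general $m,n$. The obstacle is that one point may lie in most of the test sets, so that deleting it destroys the list.

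Our main theorem removes this obstacle by letting the list depend on $f$. An \emph{update} either inserts a point with its values of $f$ and $\tau$, or deletes a point.

\begin{theorem}[Stable Sharp Finiteness Principle]\label{main}
In either setting there is a deterministic algorithm that starts from $E=\emptyset$, receives updates, and keeps a list $\mathcal S$ of nonempty subsets of the current set $E$ with the following properties.
\begin{enumerate}[(A)]
\item Each set in $\mathcal S$ has at most $C$ points, and each point lies in at most $C$ of the sets.
\item $\|f\|_E\le C\max_{S\in\mathcal S}\|f\|_S$.
\item Each update adds or removes at most $C$ sets.
\item If $\#E\le N$ throughout, then $p$ updates take $Cp\log N$ operations and $CN$ storage.
\end{enumerate}
\end{theorem}

It follows that both problems can be solved with the same work bound as plain interpolation.

\begin{theorem}\label{algs}
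There are deterministic algorithms with the following specifications.
\end{theorem}

\begin{algo}[Discarding outliers, in either setting]\label{a1}\leavevmode
\begin{description}
\item[DATA:] $E$, $f$, $\tau$.
\item[RESULT:] An enumeration $x_1,\dots,x_N$ of $E$ such that, for every integer $z\ge0$,
\begin{equation}\label{rank}
\|f\|_{\{x_i\,:\,i>kz\}}\le C\min_{\#Z\le z}\|f\|_{E\setminus Z}.
\end{equation}
The order of magnitude of $\|f\|_{\{x_i:i>j\}}$ is also returned for every $j$.
\item[COMPLEXITY:] $CN\log N$ operations and $CN$ storage.
\end{description}
\end{algo}

\begin{algo}[Fitting noisy data, in the unconstrained setting]\label{a2}\leavevmode
\begin{description}
\item[DATA:] $E$, $f$, numbers $M,\Lambda>0$, and nondecreasing functions $\phi_x:[0,\infty)\to[0,\infty]$ with $\phi_x(0)=0$, for $x\in E$. We assume that $\sup\{t:\phi_x(t)\le a\}$ can be evaluated in $C$ operations.
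\item[RESULT:] Either a guarantee that no $G$ satisfies
\begin{equation}\label{goal}
\|G\|\le M\quad\text{and}\quad\sum_{x\in E}\phi_x(|G(x)-f(x)|)\le\Lambda,
\end{equation}
or a function $F$ with $\|F\|\le CM$ and $\sum_{x\in E}\phi_x(c|F(x)-f(x)|)\le(k+1)\Lambda$.
\item[COMPLEXITY:] $CN\log N$ operations and $CN$ storage, then $C\log N$ operations per query.
\end{description}
\end{algo}

The choice $\phi_x(t)=t^2$ gives least squares, and $\phi_x(t)=w_x\mathbf 1_{t>0}$ gives outliers with weights $w_x$.

The algorithms of \cite{JL,FJL} are built on extension operators of \emph{bounded depth}: the jet of the extension at a point depends on boundedly many values of $f$, at places determined by $E$. It is natural to ask whether this structure, or Theorem \ref{old}, persists for nonnegative functions of higher smoothness. Our last result shows that neither does.

\begin{theorem}\label{neg}
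Let $m\ge3$, $n\ge2$ and $d=\binom{m+n-3}{n-1}$. For every $\Theta\ge1$ there are sets $E\subset\R^n$, with $N=\#E$ arbitrarily large, for which the following hold.
\begin{enumerate}[(A)]
\item Suppose $\mathcal E$ assigns to each $f$ with $\|f\|_{C^m_+(E)}\le1$ a nonnegative extension of norm at most $\Theta$. If the $(m-1)$-jet of $\mathcal Ef$ at $0$ depends only on $f|_S$, then $\#S\ge cN$.
\item Suppose a list of sets $S_\ell\subset E$, each with at most $b$ points, satisfies $\|f\|_{C^m_+(E)}\le\Theta\max_\ell\|f\|_{C^m_+(S_\ell)}$ for all $f\ge0$. Then the list has at least $(cN/b)^{d+1}$ members.
\end{enumerate}
\end{theorem}

Theorem \ref{neg} concerns sets chosen independently of $f$. We leave open whether Algorithm \ref{a1} has a nonnegative version for $m\ge3$.

To prove Theorem \ref{main}, we use \eqref{fp} and Chan's shifted grids \cite{C98} to replace $\R^n$ by boundedly many dyadic trees. On each tree we perform an elimination on affine spaces of jets. Two spaces are compared, and their discrepancy is recorded as a space of lower dimension, at the scale where it first matters. This induction on dimension is modelled on the work of Brudnyi and Shvartsman on Lipschitz selections of affine sets; see \cite{BS}. We arrange that each space takes part in boundedly many comparisons, and this makes the list stable.

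\section{Preliminaries}

Cubes are half-open. A cube $Q$ has center $x_Q$ and sidelength $\delta_Q$. A \emph{grid} is a translate of the family of dyadic cubes with $\delta_Q\le1$. If $\delta_Q<1$, then $Q^+$ is the parent of $Q$ in its grid.

\subsection{Polynomials and Whitney fields}

Let $\P$ be the space of polynomials on $\R^n$ of degree at most $m-1$, and let $D=\dim\P$. Let $J_xF\in\P$ be the Taylor polynomial of $F$ at $x$, and put $J_QF:=J_{x_Q}F$. Define
\[
B(x,\delta):=\{P\in\P:|\partial^\alpha P(x)|\le\delta^{m-|\alpha|}\text{ for }|\alpha|\le m-1\}.
\]
Then $2B(x,\delta)\subset B(x,2\delta)\subset2^mB(x,\delta)$, and $B(x,\delta)\subset CB(y,\delta)$ when $|x-y|\le C\delta$.

Let $|\cdot|_Q$ be the norm on $\P$ whose unit ball is the convex hull of the sets $B(x,\delta_Q)$, $x\in\overline Q$. Let $\dist_Q$ be the associated distance. The inclusions above and Taylor's theorem give, for $x,y\in Q$,
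\begin{gather}
|P|_{Q^+}\le\tfrac12|P|_Q,\label{half}\\
|P|_Q\approx\max_{|\alpha|\le m-1}\delta_Q^{|\alpha|-m}|\partial^\alpha P(x)|,\label{equiv}\\
|J_xF-J_yF|_Q\le C\|F\|.\label{taylor}
\end{gather}

\begin{lemma}\label{wh}
Let $S$ be finite and $M>0$. Suppose that $P^x\in MB(x,1)$ and $P^x-P^y\in MB(x,|x-y|)$ for $x,y\in S$.
\begin{enumerate}[(A)]
\item There is $F$ with $\|F\|\le CM$ and $J_xF=P^x$ for $x\in S$.
\item If $m=2$ and $|\nabla P^x|^2\le MP^x(x)$ for $x\in S$, then $F$ can be taken nonnegative.
\end{enumerate}
\end{lemma}

Part (A) is Whitney's theorem \cite{W}. Part (B) follows from \cite[Lemma 2]{FIL}, since $P^x+\frac M4|\cdot-x|^2\ge0$.

Conversely, the jets of any $F$ satisfy the first two hypotheses with $M=C\|F\|$. If $m=2$ and $F\ge0$, Taylor's theorem also gives
\begin{equation}\label{gl}
|\nabla F|^2\le C\|F\|\,F,\qquad\text{hence}\qquad\big|\sqrt{F(x)}-\sqrt{F(y)}\big|\le C\|F\|^{1/2}|x-y|.
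\end{equation}

\subsection{Trace norm on small subsets}

If $\#S\le C$, we can compute in $C$ operations a number $\mu(S)$ with
\[
\mu(S)\le\|f\|_S\le C\mu(S).
\]
In the unconstrained setting, minimize $M$ subject to the hypotheses of Lemma \ref{wh}(A) and $|P^x(x)-f(x)|\le M\tau(x)$. This is a linear program of bounded size. In the nonnegative setting, add $\sum_{f(x)>0}|\nabla P^x|^2/f(x)$ to the objective, and require $P^x=0$ where $f(x)=0$. This is a convex quadratic program of bounded size, as in \cite[Section 2.2 and Appendix A]{JL}.

\subsection{Shifted grids}

Fix an odd integer $L>n\binom k2$. For $0\le j<L$, let $\mathcal D_j$ be the dyadic grid translated by $(j/L,\dots,j/L)$. The next lemma is the shifting argument of \cite{C98}, applied to $k$ points at once.

\begin{lemma}\label{shift}
If $\#S\le k$, there is $j$ such that any distinct $x,y\in S$ with $|x-y|\le1/(2L)$ lie in a common cube $Q\in\mathcal D_j$ with $\delta_Q\le2L|x-y|$.
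\end{lemma}

\begin{proof}
Given such $x,y$, choose $\delta=2^{-p}\le1$ with $L|x-y|<\delta\le2L|x-y|$. In each coordinate, the faces of the cubes of side $\delta$ in $\mathcal D_j$ lie at $(\delta/L)(2^pj+L\mathbb Z)$. Since $L$ is odd, these sets are disjoint for different $j$. At most one point of $(\delta/L)\mathbb Z$ lies between corresponding coordinates of $x$ and $y$. So each pair excludes at most $n$ values of $j$.
\end{proof}

\section{Algorithms \ref{a1} and \ref{a2}: Outliers and noise}

Here we deduce Theorem \ref{algs} from Theorem \ref{main}, which is proved in Sections \ref{constr} and \ref{suff}.

Keep the sets $S\in\mathcal S$ in a heap ordered by $\mu(S)$. If the current set $E$ is nonempty, take the top set of the heap. Among its nonempty subsets with at most $k$ points, let $S^*$ maximize $\mu$. We call $S^*$ a \emph{witness}. By Theorem \ref{main}(B), and \eqref{fp} applied to the top set,
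\begin{equation}\label{wit}
\#S^*\le k,\qquad\|f\|_E\le C\mu(S^*)\le C\|f\|_{S^*}.
\end{equation}
By Theorem \ref{main}(C), keeping a witness costs $C\log N$ further operations per update.

\subsection{Explanation of Algorithm \ref{a1}}

Insert all of $E$. As long as points remain, append the points of a witness to the enumeration and delete them one at a time. There are $2N$ updates, and after each one \eqref{wit} gives the order of magnitude of the remaining norm.

Let $S_i^*$ be the witness removed in round $i$, and let $E_i$ be the set of points present when that round begins. Let $\#Z\le z$. If there are at most $z$ rounds, then $N\le kz$ and \eqref{rank} is trivial. Otherwise one of the disjoint sets $S_1^*,\dots,S_{z+1}^*$ misses $Z$, say $S_i^*$. Since $\{x_j:j>kz\}\subset E_{z+1}\subset E_i$, we get
\[
\|f\|_{\{x_j:j>kz\}}\le\|f\|_{E_i}\le C\|f\|_{S_i^*}\le C\|f\|_{E\setminus Z}.
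\]

\subsection{Explanation of Algorithm \ref{a2}}

We use the greedy method for covering problems in which each condition involves few variables; compare \cite{KY}. Give each $x\in E$ a counter $a_x$, initially $1$, and set
\[
t_x:=\sup\{t:\phi_x(t)\le a_x\Lambda/N\},\qquad\tau(x):=t_x/M.
\]
Points with $t_x=\infty$ are left out of the data structure. As long as there is a witness with $\mu(S^*)>M$, add $1$ to the counter of each point of $S^*$. Then delete those points and reinsert them with their new tolerances. If $N$ such rounds are completed, report that \eqref{goal} has no solution. At most $CN$ updates are made.

To justify this report, suppose $G$ satisfies \eqref{goal}, and put $b_x:=N\phi_x(|G(x)-f(x)|)/\Lambda$. Then $\sum b_x\le N$. In each round $\|f\|_{S^*}>M$, so some $x\in S^*$ has $|G(x)-f(x)|>t_x$, and hence $a_x<b_x$. Charge the round to $x$. A point charged $j\ge1$ times has $j<b_x$. So there are fewer than $N$ rounds.

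Suppose now that the loop stops before $N$ rounds are completed. Then $\sum a_x\le(k+1)N$, and the current data have norm at most $CM$ by \eqref{wit}. Given such data, the algorithm of \cite{FK2} computes, within the stated bounds, a function $F$ that fits them at level $CM$. Thus $|F(x)-f(x)|\le Ct_x$ on $E$. For $c=1/(2C)$ this gives $\phi_x(c|F(x)-f(x)|)\le a_x\Lambda/N$. Summing over $x$ completes the proof of Theorem \ref{algs}.

\section{Construction of the test sets}\label{constr}

The construction is the same in both settings. It is carried out separately for each grid $\mathcal D_j$. In this section we fix one grid, and all cubes belong to it.

\subsection{Constraints}

A \emph{constraint of rank $g$} is a triple $(A,Q,S)$, where $A\subset\P$ is a nonempty affine subspace of codimension $g$, $Q$ is a cube, and $\emptyset\ne S\subset E\cap Q$. We say that it \emph{sits on} $Q$ and has \emph{support} $S$.

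We will define families $\F_1,\dots,\F_{D+1}$, with repetitions allowed, where $\F_g$ consists of constraints of rank $g$. Each of these constraints will have the following property:
\begin{equation}\label{sound}
\text{if $F$ fits $S$ at level $M$, then }\dist_H(J_HF,A)\le CM\text{ for all cubes }H\supset Q.
\end{equation}
By \eqref{half} and \eqref{taylor}, it is enough to check this for $H=Q$.

The family $\F_1$ has one member for each $x\in E$ with $\tau(x)\le1$, namely
\[
\big(\{P:P(x)=f(x)\},\ Q_x,\ \{x\}\big).
\]
If $\tau(x)>0$, then $Q_x$ is the smallest cube containing $x$ with $\delta_{Q_x}^m\ge\tau(x)$. If $\tau(x)=0$, then $Q_x$ is an arbitrarily small cube containing $x$ and no other point of $E$. In that case the test sets and the constraints of higher rank do not depend on the size of $Q_x$, and the algorithm represents $Q_x$ by $x$. Property \eqref{sound} follows by adding a constant of size at most $CM\delta_{Q_x}^m$ to $J_{Q_x}F$.

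Given $A$ of codimension $g$ and any cube $Q$, we can compute affine functions $\ell_1,\dots,\ell_g$ on $\P$ with
\begin{equation}\label{eqs}
\max_i|\ell_i(P)|\approx\dist_Q(P,A).
\end{equation}
For this, use the Gram--Schmidt process in the coordinates $\delta_Q^{|\alpha|-m}\partial^\alpha P(x_Q)$. We call the $\ell_i$ the \emph{equations of $A$ at $Q$}. They satisfy $|\ell_i(P)-\ell_i(P')|\le C|P-P'|_Q$.

We pass from $\F_g$ to $\F_{g+1}$ in three stages.

\subsection{Thinning}\label{thin}

A family $X'$ of vectors \emph{$C$-spans} a family $X$ if each member of $X$ is a linear combination of members of $X'$ whose coefficients have absolute sum at most $C$.

For a cube $Q$, collect the equations at $Q$ of all members of $\F_g$ sitting on $Q$. They are vectors in a space of dimension $D+1$. Lemma \ref{span} in the appendix selects at most $D+1$ of them that $C$-span the rest. Keep the constraints to which the selected equations belong. Let $\F_g'\subset\F_g$ be the family of all kept constraints.

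By \eqref{eqs}, if $\dist_Q(P,A)\le M$ for the kept constraints on $Q$, then $\dist_Q(P,A)\le CM$ for all members of $\F_g$ on $Q$.

\subsection{Groups}\label{groups}

Order the cubes depth first, taking unit cubes lexicographically, each cube before its subcubes, and children in a fixed order. Order $\F_g'$ accordingly, breaking ties by time of creation. The members of $\F_g'$ sitting on $Q$ or on its subcubes then form an interval $I(Q)$.

Call $Q$ \emph{occupied} if $I(Q)\ne\emptyset$. Call $Q$ a \emph{vertex} if a member of $\F_g'$ sits on it or if it has at least two occupied children. Each occupied cube has a \emph{representative} $r(Q)\in I(Q)$, defined as follows.
\begin{itemize}
\item If members of $\F_g'$ sit on $Q$, then $r(Q)$ is the first of them.
\item If $Q$ is any other vertex, then $r(Q)$ is the first member of $I(Q')$, where $Q'$ is the second occupied child of $Q$.
\item If $Q$ is not a vertex, then $r(Q)=r(Q')$, where $Q'$ is its only occupied child.
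\end{itemize}
Write $A(Q)$ for the affine subspace of $r(Q)$. In the second case, $Q$ is the smallest cube containing the cubes of $r(Q)$ and of its predecessor in the order. So a constraint represents at most one vertex other than its own cube.

The \emph{group} $\G(Q)$ of a vertex $Q$ consists of $r(Q)$, the members of $\F_g'$ sitting on $Q$, and the representatives of the occupied children of $Q$. Let $T(Q)\subset E\cap Q$ be the union of their supports. Each group has at most $C$ members. Each constraint belongs to at most four groups: those of the two vertices just mentioned, and those of the next larger vertex above each.

\subsection{Offspring}

Let $\varepsilon>0$ be a small constant, to be fixed in the proof of Lemma \ref{elim}. Let $Q$ be a vertex. Consider an ordered pair of distinct members of $\G(Q)$, with subspaces $A,A'$ and supports $S,S'$, and an equation $\ell$ of $A'$ at $Q$. For cubes $H\supset Q$, put
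\begin{equation}\label{omega}
\omega(H):=\max\{|\ell(P)-\ell(P')|:P,P'\in A,\ P-P'\in B(x_Q,\delta_H)\}.
\end{equation}
If $\omega(H)\ge\varepsilon$ for some such $H$, take the smallest one and form the constraint
\[
\big(A\cap\{\ell=0\},\ H,\ S\cup S'\big).
\]
We call it an \emph{offspring} of $Q$. It has rank $g+1$, since $\ell$ is not constant on $A$. Let $\F_{g+1}$ consist of all offspring of all vertices. For $g=D$ the subspaces are points, so $\F_{D+1}=\emptyset$.

To check \eqref{sound}, let $F$ fit $S\cup S'$ at level $M$. By \eqref{sound} for the pair, there is $P\in A$ with
\begin{equation}\label{near}
|P-J_QF|_Q\le CM\quad\text{and}\quad|\ell(P)|\le CM.
\end{equation}
Since $\omega(H)\ge\varepsilon$, there is $P'\in A$ with $\ell(P')=0$ and $|P-P'|_H\le CM/\varepsilon$. Hence $|P'-J_HF|_H\le CM$.

The \emph{test sets} of the grid are the singletons of $E$ and the sets $T(Q)$, for all ranks $g\le D$ and all vertices $Q$. The list $\mathcal S$ consists of the test sets of all $L$ grids.

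\subsection{Complexity}

\begin{lemma}\label{cost}
The list $\mathcal S$ has properties (A), (C) and (D) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
A constraint of rank $g$ has at most $2^{g-1}$ points in its support. It lies in at most four groups, and each group has at most $C$ offspring. By induction on $g$, each point lies in at most $C$ supports. This proves (A) and shows that there are at most $CN$ constraints.

An offspring is computed in $C$ operations. Indeed, \eqref{omega} is a linear program whose dual has a feasible set independent of $\delta_H$. Listing the basic dual solutions expresses $\omega(H)$ as the minimum of at most $C$ polynomials in $\delta_H$ with nonnegative coefficients. Each is comparable to its largest term. So $\delta_H$ is found from the logarithms of the coefficients and $C$ evaluations.

An update inserts or deletes at most one member of $\F_1$. Consider one insertion or deletion in $\F_g$. We look up its cube in a balanced search tree and update that cube's structure from Lemma \ref{span}. This causes at most $2(D+1)$ insertions and deletions in $\F_g'$.

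Next consider one insertion or deletion in $\F_g'$. Call the smallest cube containing the cubes of two constraints their \emph{meet}, when it exists. Whether $Q$ is a vertex, and its representative if so, are determined by the constraints sitting on $Q$ and the consecutive pairs with meet $Q$. Only three consecutive pairs change. Hence at most four vertices appear, disappear, or change their representative or the constraints sitting on them. Only their groups, and those of the next larger vertices, are affected.

Keep $\F_g'$ in a balanced search tree. The ends of any interval $I(Q)$ are then found in $C\log N$ operations. The largest vertex inside an occupied cube $Q$ is the meet of these ends. The next larger vertex above a vertex $Q$ is the smaller of the meets of the ends of $I(Q)$ with their outside neighbors. So the affected groups are recomputed in $C\log N$ operations. Replacing their test sets and offspring makes at most $C$ changes in $\mathcal S$ and in $\F_{g+1}$.

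There are $D$ ranks and $L$ grids, so an update causes at most $C$ changes in all. This proves (C). Together with Lemma \ref{span}, it proves (D).
\end{proof}

\section{From test sets to interpolants}\label{suff}

\subsection{The elimination lemma}

Fix a grid, a cube $R$ in it, and $M_0>0$. In this subsection and the next, we assume that
\begin{equation}\label{hyp}
\begin{gathered}
\text{for each test set $S\subset R$ of the grid, some $F^S$ fits $S$ at level $M_0$}\\
\text{and satisfies $|J_RF^S|_R\le M_0$.}
\end{gathered}
\end{equation}
An \emph{$M$-solution} of a family of constraints is a collection of polynomials $(P_Q)$, indexed by all cubes $Q\subset R$, such that
\begin{itemize}
\item $P_R=0$, and $|P_Q-P_{Q^+}|_{Q^+}\le M$ for $Q\ne R$;
\item $\dist_Q(P_Q,A)\le M$ for each member $(A,Q,S)$ of the family with $Q\subset R$.
\end{itemize}
Summing a geometric series with \eqref{half} gives
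\begin{equation}\label{geo}
|P_Q-P_H|_H\le2M\qquad\text{for }Q\subset H\subset R.
\end{equation}

\begin{lemma}\label{elim}
Let $1\le g\le D$ and $M\ge M_0$. If $\F_{g+1}$ has an $M$-solution, then $\F_g$ has a $CM$-solution.
\end{lemma}

\begin{proof}
By Section \ref{thin}, it suffices to solve $\F_g'$. Vertices and occupied cubes refer to rank $g$, and we may assume that $R$ is occupied. Let $(P_Q)$ be the given solution.

Let $\U$ consist of $R$ and all cubes in $R$ that contain the cube of some member of $\F_{g+1}$. We will keep $P_Q$ for $Q\in\U$ and redefine it elsewhere. For $Q\subset R$, let $\hat Q$ be the smallest member of $\U$ containing $Q$, and put
\[
e_Q(P):=|P-P_{\hat Q}|_{\hat Q}.
\]
By \eqref{half} and \eqref{geo},
\begin{equation}\label{e}
e_H(P')\le e_Q(P)+|P'-P|_H+2M\qquad\text{for }Q\subset H\subset R.
\end{equation}

\emph{Step 1: moving within a group.} Let $Q\subset R$ be a vertex, and let $A,A'$ be the subspaces of two members of $\G(Q)$. We claim that
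\begin{equation}\label{move}
\dist_Q(P,A')\le CM+\theta\,e_Q(P)\qquad\text{for all }P\in A,
\end{equation}
where $\theta=C$ in general, and $\theta=\frac12$ if no offspring of $Q$ sits on $Q$ itself.

We may assume that the two members are distinct. Let $\ell$ be an equation of $A'$ at $Q$. We first find $H\in\U$ containing $Q$, and $P^0\in A$, with
\[
|\ell(P^0)|\le CM,\qquad|P^0-P_H|_H\le CM.
\]
If $\ell$ produces an offspring on a cube $H\subset R$, take $P^0\in A\cap\{\ell=0\}$ nearest to $P_H$ in $|\cdot|_H$. In this case $\omega(H)\le C$ if $H=Q$, and $\omega(H)\le2^m\varepsilon$ by minimality if $H\ne Q$. Otherwise take $H=R$, so that $\omega(H)<\varepsilon$. Then $P^0$ is supplied by \eqref{near}, applied to the function $F^{T(Q)}$ of \eqref{hyp}.

In both cases, \eqref{equiv} and \eqref{e} give
\[
|\ell(P)|\le|\ell(P^0)|+C_1\omega(H)|P-P^0|_H\le CM+C_1\omega(H)e_Q(P),
\]
where $C_1$ comes from \eqref{equiv}. Now use \eqref{eqs}. The constants in \eqref{equiv} and \eqref{eqs} do not depend on $\varepsilon$, so we can fix $\varepsilon$ small enough to obtain \eqref{move}.

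\emph{Step 2: cubes in $\U$.} We claim that
\begin{equation}\label{up}
\dist_Q(P_Q,A(Q))\le CM\qquad\text{for }Q\in\U.
\end{equation}
These cubes are all occupied. For $Q=R$, the claim follows from \eqref{sound} and \eqref{hyp}. Let $Q\ne R$.

Call a vertex $V$ \emph{anchored} if one of its offspring sits on $\hat V$. There is an anchored vertex in $Q$: choose an offspring whose cube is minimal among those in $Q$, and take the vertex that produced it. Let $Q_0$ be a maximal anchored vertex in $Q$. The subspace of some member of $\G(Q_0)$ contains a point $P$ with $e_{Q_0}(P)\le M$. By \eqref{move} with $\theta=C$, there is $X_0\in A(Q_0)$ with $e_{Q_0}(X_0)\le CM$.

Let $Q_0\subset Q_1\subset\dots\subset Q_s=Q$ be the chain of successive parents. If $s=0$ we are done. Otherwise let $X_i$ be a point of $A(Q_i)$ nearest to $X_{i-1}$ in $|\cdot|_{Q_i}$, and put $\Delta:=\max_i|X_i-X_{i-1}|_{Q_i}$. By \eqref{half}, $|X_{i-1}-X_0|_{Q_i}\le\Delta$. So \eqref{e} gives
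\[
e_{Q_i}(X_{i-1})\le\Delta+CM.
\]
Let $i\ge1$. If $Q_i$ is not a vertex, then $X_i=X_{i-1}$. If it is a vertex, it is not anchored, so none of its offspring sits on it. Then \eqref{move} applies to $r(Q_{i-1})$ and $r(Q_i)$ with $\theta=\frac12$. Therefore $\Delta\le CM+\frac12\Delta$, and $\Delta\le CM$. It follows that $|X_s-P_Q|_Q=e_Q(X_s)\le CM$, which proves \eqref{up}.

One more use of \eqref{move} shows that $\dist_Q(P_Q,A)\le CM$ whenever $Q\in\U$ and $A$ belongs to a member of $\F_g'$ that sits on $Q$ or represents a child of $Q$.

\emph{Step 3: the remaining cubes.} Put $P_Q'=P_Q$ for $Q\in\U$. For $Q\notin\U$, proceed from larger to smaller cubes. If $Q$ is occupied, let $P_Q'$ be a point of $A(Q)$ nearest to $P'_{Q^+}$ in $|\cdot|_{Q^+}$. Otherwise let $P_Q'=P'_{Q^+}$.

Let $W$ be a maximal cube in $R$ that is not in $\U$. Then $\hat Q=W^+$ for all $Q\subset W$, and Step 2 gives $|P_W'-P_{W^+}|_{W^+}\le CM$. Let $\Delta$ now be the largest value of $|P_Q'-P'_{Q^+}|_{Q^+}$ over $Q\subsetneq W$. It is finite because only finitely many cubes are occupied. By \eqref{half},
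\[
e_Q(P_Q')\le\Delta+CM\qquad\text{for }Q\subset W.
\]
No offspring sits on a cube in $W$. So for each vertex $Q\subset W$ and each subspace $A'$ of a member of $\G(Q)$, \eqref{move} gives
\[
\dist_Q(P_Q',A')\le CM+\tfrac12\Delta.
\]
Passing from a cube that is not a vertex to one of its children does not change $P'$ inside $W$. Hence, applying the last estimate to the representatives of the children, we get $\Delta\le CM+\frac12\Delta$, so $\Delta\le CM$. The same estimate now verifies the constraints sitting on cubes in $W$. Together with Step 2, this shows that $(P_Q')$ is a $CM$-solution of $\F_g'$.
\end{proof}

\subsection{Local extension problem}

\begin{lemma}\label{local}
Under \eqref{hyp}, there are $P^x\in\P$, for $x\in E\cap R$, such that
\[
|P^x(x)-f(x)|\le CM_0\tau(x),\qquad|P^x|_R\le CM_0,
\]
and $|P^x-P^y|_Q\le CM_0$ whenever $x,y\in Q\subset R$.
\end{lemma}

\begin{proof}
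Choose $Q_x\subset R$ for those $x\in E\cap R$ with $\tau(x)=0$. The empty family $\F_{D+1}$ has the zero solution. Applying Lemma \ref{elim} $D$ times gives a $CM_0$-solution $(P_Q)$ of $\F_1$. By \eqref{half} and \eqref{geo}, $P_Q$ has a limit $P^x$ as $Q$ shrinks to $x$, and $|P^x-P_Q|_Q\le CM_0$ for $x\in Q\subset R$. This gives the last two estimates.

If $0<\tau(x)\le\delta_R^m$, the constraint on $Q_x$ gives $|P^x(x)-f(x)|\le CM_0\delta_{Q_x}^m\le CM_0\tau(x)$.

If $\tau(x)>\delta_R^m$, then $|P^x(x)|\le CM_0\tau(x)$. Also $|f(x)|\le CM_0\tau(x)$, by \eqref{hyp} for $S=\{x\}$.

If $\tau(x)=0$, add to $P^x$ the constant $f(x)-P^x(x)$. Its norm in $|\cdot|_{Q_x}$ is at most $CM_0$. Since $Q_x$ contains no other point of $E$, the other estimates survive.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{cost}, only (B) remains. By homogeneity, it suffices to assume $\|f\|_S<1$ for all $S\in\mathcal S$ and to prove $\|f\|_E\le C$.

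\emph{The unconstrained setting.} Condition \eqref{hyp} holds with $M_0=C$ for every unit cube of every grid. So for each $j$, Lemma \ref{local} gives polynomials $(P^x)_{x\in E}$, depending on $j$, with
\begin{equation}\label{field}
\begin{gathered}
|P^x(x)-f(x)|\le C\tau(x),\qquad P^x\in CB(x,1),\\
|P^x-P^y|_Q\le C\quad\text{for }x,y\in Q\in\mathcal D_j.
\end{gathered}
\end{equation}
Let $S\subset E$ have at most $k$ points, and choose $j$ by Lemma \ref{shift}. Then $P^x-P^y\in CB(x,|x-y|)$ for $x,y\in S$. This follows from the last part of \eqref{field} if $|x-y|\le1/(2L)$, and from the second part otherwise. Lemma \ref{wh}(A) gives $\|f\|_S\le C$, and \eqref{fp} gives $\|f\|_E\le C$.

\emph{The nonnegative setting.} By Lemma \ref{wh}(B) and the argument just given, it is enough to obtain, for each grid, \eqref{field} together with $|\nabla P^x|^2\le Cf(x)$.

In rank one, thinning removes nothing, and the representative of an occupied cube $Q$ corresponds to a point $y(Q)\in E\cap Q$. The points $y(Q)$ and $y(Q^+)$ are equal or lie in a common test set. By \eqref{gl}, their values of $\sqrt f$ differ by at most $C\delta_Q$. Summing along chains of cubes, we get
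\begin{equation}\label{root}
\big|\sqrt{f(x)}-\sqrt{f(y)}\big|\le C\delta_Q\qquad\text{for }x,y\in E\cap Q.
\end{equation}

Call a cube $Q$ \emph{high} if it meets $E$ and $f\ge\delta_Q^2$ on $E\cap Q$. The maximal high cubes are disjoint and cover the points where $f>0$. On such a cube $R$ we have
\[
\delta_R^2\le f\le C\delta_R^2.
\]
The upper bound follows from \eqref{root} for $R^+$, or from $f\le1$ if $\delta_R=1$.

Each test set $S\subset R$ has a nonnegative interpolant $F^S$ of norm at most $1$. At $x\in S$ we have $F^S(x)\le C\delta_R^2$, and $|\nabla F^S(x)|\le C\delta_R$ by \eqref{gl}. Thus \eqref{hyp} holds on $R$ with $M_0=C$. Take $P^x$ from Lemma \ref{local} for $x\in E\cap R$. Since $|P^x|_R\le C$, we have $|\nabla P^x|^2\le C\delta_R^2\le Cf(x)$. Put $P^x=0$ where $f(x)=0$.

The first two parts of \eqref{field} are clear. For the third, let $x,y\in E\cap Q$. If $Q$ lies in a maximal high cube, use Lemma \ref{local}. Otherwise $Q$ contains every maximal high cube that it meets, so $|P^x|_Q,|P^y|_Q\le C$ by \eqref{half}. This proves \eqref{field}, and with it Theorem \ref{main}.\qed

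\section{Nonnegative interpolation for $m\ge3$}

Let $m\ge3$ and $n\ge2$, and write points of $\R^n$ as $(v,t)\in\R^{n-1}\times\R$. Let $\V$ be the space of polynomials on $\R^{n-1}$ of degree at most $m-2$, with the supremum norm over the unit ball. Its dimension is the number $d$ of Theorem \ref{neg}.

\subsection{Encoding linear inequalities}

If a nonnegative function is close to $t^2$, its values just off the hyperplane $t=0$ impose one-sided conditions on its normal derivative. The next lemma makes this precise.

\begin{lemma}\label{lp}
There is $C_0=C_0(m,n)$ with the following property. Let $U$ be a finite subset of the unit ball of $\R^{n-1}$, let $s:U\to\{\pm1\}$, and let $K\ge1$. Then there are a set $E=E_0\cup\{x_u:u\in U\}$ of $D+\#U$ points, a linear map $\pi:\P\to\V$, and functions $f_\gamma:E\to[0,\infty)$, indexed by $\gamma:U\to[-K,K]$, such that the following hold.
\begin{enumerate}[(A)]
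\item $f_\gamma|_{E_0}$ does not depend on $\gamma$, and $f_\gamma(x_u)$ depends only on $\gamma(u)$.
\item Let $U'\subset U$. If some $q\in\V$ has $\|q\|\le K$ and $sq\le\gamma-1$ on $U'$, then the $C^m_+$ trace norm of $f_\gamma$ on $E_0\cup\{x_u:u\in U'\}$ is at most $C_0$.
\item If $F\ge0$ extends $f_\gamma$, then $s\cdot\pi(J_0F)\le\gamma+C_0\|F\|$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set $Z$ of $D$ points in $\{1\le|x|\le2\}$ on which no nonzero member of $\P$ vanishes identically. Let $\rho=K^{-2}$ and $E_0=\rho Z$. For small $\lambda>0$, put
\[
h=K^2\lambda^{m-1},\qquad x_u=(\lambda u,s(u)h),\qquad\pi(P)(u)=\lambda^{1-m}\partial_tP(\lambda u,0).
\]
Define $f_\gamma=t^2$ on $E_0$, and $f_\gamma(x_u)=h^2+h\lambda^{m-1}\gamma(u)\ge0$. Then (A) holds.

For (B), let $\chi$ be a smooth cutoff supported in $\{|x|<\rho\}$ and equal to $1$ near $0$. Put
\[
F_1(v,t)=\big(t+\tfrac12\chi(v,t)\lambda^{m-1}q(v/\lambda)\big)^2.
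\]
Since $\deg q\le m-2$, the coefficients of $\lambda^{m-1}q(v/\lambda)$ are $O(K\lambda)$. So $\|F_1-t^2\|\to0$ as $\lambda\to0$. We have $F_1=f_\gamma$ on $E_0$. For $u\in U'$ and small $\lambda$,
\[
f_\gamma(x_u)-F_1(x_u)=\lambda^{2m-2}\Big(K^2\big(\gamma(u)-s(u)q(u)\big)-\tfrac14q(u)^2\Big)\in[0,2K^3\lambda^{2m-2}].
\]
Add nonnegative bumps of these heights at the points $x_u$, with disjoint supports of radius $c_U\lambda$. Their norms are $O(\lambda^{m-2})$, which tends to $0$ because $m\ge3$. Finally, multiply by a fixed nonnegative cutoff equal to $1$ on $\{|x|\le2\}$. For fixed $U$ and $K$, the limits are uniform in $\gamma$, $q$ and $U'$. So one small $\lambda$ gives (B).

For (C), put $G=F-t^2$. It vanishes on $\rho Z$, and its derivatives of order $m$ are bounded by $\|F\|$. By Taylor's theorem and the choice of $Z$, we have $|\partial_t^2G|\le C\|F\|\rho^{m-2}$ on $\{|x|\le2\rho\}$. Since $G(\lambda u,0)=F(\lambda u,0)\ge0$, expanding in $t$ gives
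\[
h\lambda^{m-1}\gamma(u)=G(x_u)\ge s(u)h\,\partial_tF(\lambda u,0)-C\|F\|\rho^{m-2}h^2.
\]
Divide by $h\lambda^{m-1}$ and note that $\rho^{m-2}K^2\le1$. By Taylor's theorem, $\lambda^{1-m}\partial_tF(\lambda u,0)$ differs from $\pi(J_0F)(u)$ by at most $C\|F\|$. This proves (C).
\end{proof}

\subsection{Proof of Theorem \ref{neg}}

Choose $d+1$ generic points in the open unit ball of $\R^{n-1}$, so that the values at any $d$ of them determine a member of $\V$. The $d+1$ evaluations then satisfy a linear relation with nonzero coefficients, whose signs we call $s_0,\dots,s_d$. By continuity, the points have disjoint neighborhoods $O_0,\dots,O_d$ in the ball such that, for any $u_i\in O_i$:
\begin{enumerate}[(i)]
\item no $q\in\V$ has $s_iq(u_i)<0$ for all $i$;
\item values of size at most $1$ at any $d$ of the $u_i$ are attained by some $q\in\V$ with $\|q\|\le C_2$, where $C_2\ge1$ depends only on $m,n$.
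\end{enumerate}
Take sets $U_i\subset O_i$ with $\nu$ points each. Apply Lemma \ref{lp} with $U=\bigcup U_i$, with $s=s_i$ on $U_i$, and with $K=C_2(\kappa+1)+1$, where $\kappa=3\Theta C_0^2$. Then $N=D+(d+1)\nu$.

Given points $u_i\in U_i$ and $I\subset\{0,\dots,d\}$, let $f_I$ be the function $f_\gamma$ for which $\gamma(u_i)=-\kappa$ when $i\in I$, and $\gamma=K$ elsewhere. By (ii) and Lemma \ref{lp}(B),
\begin{equation}\label{easy}
\|f_I\|_{C^m_+(S)}\le C_0\quad\text{if $S$ contains at most $d$ of the points $x_{u_i}$, $i\in I$}.
\end{equation}
By Lemma \ref{lp}(C), every nonnegative extension $F$ of $f_I$ with $\|F\|\le2\Theta C_0$ satisfies
\begin{equation}\label{hard}
s_i\,\pi(J_0F)(u_i)<0\qquad\text{for }i\in I.
\end{equation}

(A) Suppose $\#S<\nu$. Choose $u_i\in U_i$ with $x_{u_i}\notin S$ for every $i$. The functions $f_{\{0\}}$ and $f_{\{1,\dots,d\}}$ agree on $S$, and both have trace norm at most $C_0$ on $E$ by \eqref{easy}. Their extensions $C_0\mathcal E(f_I/C_0)$ therefore have the same jet at $0$. Then \eqref{hard} holds for all $i$, contradicting (i). So $\#S\ge\nu\ge cN$.

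(B) Take any $u_i\in U_i$, and let $I=\{0,\dots,d\}$. By \eqref{hard} and (i), $\|f_I\|_{C^m_+(E)}\ge2\Theta C_0$. By \eqref{easy}, some $S_\ell$ must contain all the points $x_{u_i}$. There are $\nu^{d+1}$ such tuples, and each $S_\ell$ contains at most $b^{d+1}$ of them. So the list has at least $(\nu/b)^{d+1}$ members.\qed

\appendix
\section{Spanning sets under insertions and deletions}

In this appendix $d$ is any fixed dimension, and constants depend only on $d$. The lemma below is a weak form of Chan's theorem on dynamic coresets \cite{C09}. We include a deterministic proof. It uses his scheme of peeling and rebuilding, together with the approximate Tverberg points of Mulzer and Werner \cite{MW}.

\begin{lemma}\label{span}
Let $X$ be a family of at most $N$ vectors in $\R^d$, initially empty and subject to insertions and deletions. We can keep a subfamily of at most $d$ vectors that $C$-spans $X$. Any $p$ updates take $Cp\log N$ operations, and the storage is $C(1+\#X)$.
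\end{lemma}

\begin{proof}
\emph{Step 1.} From $\nu\ge2^d$ vectors we can find, in $C\nu$ operations, $\lfloor\nu/2^d\rfloor$ disjoint subfamilies of size $2^d$ and a point $e$ common to their convex hulls.

To do so, drop one vector if their number is odd, and find a median of the first coordinate in linear time. Match the lower half with the upper half. Replace each pair by a convex combination whose first coordinate is the median. Repeat with each remaining coordinate. At the end all the vectors are equal.

\emph{Step 2.} From $\nu\ge C$ vectors we can find, in $C\nu$ operations, a subfamily $Y$ with $\#Y\ge c\nu$, and at least $c\nu$ disjoint subfamilies of size at most $C$ that each $C$-span $Y$. We call these subfamilies \emph{guards}.

We use induction on $d$, the case $d=0$ being trivial. Split the vectors into a short half and a long half at a median $a$ of their maximum norms. If $a=0$, let $Y$ be the short half and use any singletons as guards. Otherwise, at least $c\nu$ long vectors attain their norm in the same coordinate and with the same sign. Apply Step 1 to these. The resulting point has $|e|_\infty\ge a$.

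Apply the induction hypothesis to the images of the short vectors in $\R^d/\R e$. This gives $Y$ and guards, all made of short vectors. For $y\in Y$ and any guard $\{w_i\}$ we have $y=\sum\lambda_iw_i+te$ with $\sum|\lambda_i|\le C$. Since $y$ and the $w_i$ are short, $|t|\le C$. Joining $c\nu$ of these guards to distinct subfamilies from Step 1 completes the induction.

\emph{Step 3.} We keep a chain $X=X_0\supset X_1\supset\dots\supset X_s$. To \emph{build} from level $i$, record $\nu_i=\#X_i$. If $\nu_i$ is too small for Step 2, stop and set $s=i$. Otherwise find $Y_i\subset X_i$ and its guards, put $X_{i+1}=X_i\setminus Y_i$, and build from level $i+1$. The total cost is $C(1+\nu_i)$.

An inserted vector is added to every $X_i$. A deleted vector is removed everywhere, and the guards containing it are discarded. After each update, rebuild from the first level $i<s$ that has seen at least $c\nu_i/2$ updates since it was built. If there is no such level, rebuild from level $s$.

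Every level $i<s$ then retains a guard, and $\nu_{i+1}\le(1-c/2)\nu_i$. So $s\le C\log N$, and the storage is linear. Charge each rebuilding to the updates that triggered it. This costs $C$ operations per level per update.

Finally, $X_s$ together with one guard from each earlier level has at most $C\log N$ members and $C$-spans $X$. From these members choose a longest vector, project along it, and repeat, stopping when all the projections vanish. By the estimate in Step 2, the chosen vectors $C$-span $X$. There are at most $d$ of them, and they are found in $C\log N$ operations.
\end{proof}

\end{document}
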